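\documentclass[pre,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\hz}{\hat\zeta}

\begin{document}

\title{Correlation functions of the $T=0$ RFIM on a Bethe lattice after an arbitrary field history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the spin-spin and spin-random field correlation functions of the driven zero-temperature random field Ising model (RFIM) on the Bethe lattice after an arbitrary history of the applied field. The results hold at all distances, for every coordination number and every disorder strength. They contain the known expressions along the saturation loop as a special case. When the system remembers $K$ reversals of the field, both functions are built from $K+1$ decay rates. The slowest one is always present, and it does not change along minor loops of width less than twice the exchange coupling. The calculation rests on an identity that expresses the spin-spin correlations through the response to a pinned spin. We also obtain the joint law of the domain lengths along a path, and closed expressions for both correlation functions in the demagnetized state.
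\end{abstract}

\maketitle

\section{Introduction}

The zero-temperature random field Ising model (RFIM) in a slowly varying field is one of the few interacting systems in which hysteresis can be studied exactly. It displays avalanches, return-point memory and a disorder-induced critical point~\cite{SDKKRS1993}. Its state depends on how the applied field was reached, and the saturation loop is only the boundary of the family of accessible states. The interior contains the reversal curves, the minor loops and the demagnetized state. On the Bethe lattice the magnetization has been computed on the saturation loop~\cite{DSS1997}, on the first minor loops~\cite{S2001}, and on any sequence of nested loops~\cite{DDMZ2002,CGZ2002}.

Much less is known about the spatial structure of these states. The spin-spin correlation function $G^{ss}$ of the chain along the saturation loop was first studied in Ref.~\cite{KFS2000}. Illa and Rosinberg~\cite{IR2011} corrected its amplitudes, added the spin-random field function $G^{sh}$, and extended both to the Bethe lattice. At distance $n\ge1$ they found
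\begin{equation}
\label{sat}
G^{ss}(n)=[a+b(n-1)]\lambda^{n-1},\qquad G^{sh}(n)=c\,\lambda^{n-1}.
\end{equation}
The extension assumed that the dependence on $n$ is the same as in the chain. Handford, P\'erez-Reche and Taraskin~\cite{HPT2012} independently derived $G^{ss}$ without this assumption. All these calculations concern a single monotone sweep, in which each spin flips at most once. Inside the loop, the only exact correlations that we know of are the on-site and nearest-neighbor averages needed for the energy of the chain~\cite{A2005}. In equilibrium, terms of the form $n\lambda^n$ have been obtained by replica and cavity methods~\cite{MPR2014,LMR2014,ALPRR2020}, and the weakly disordered chain has been solved in terms of independent domains~\cite{FLM2001}.

Here we compute both functions at all distances after any history. The main step is to show that a domain wall decouples the system. If two neighboring spins end up antiparallel, each side of the bond is in the state that it would have reached had the spin facing it never moved. This is true even if both spins have flipped many times. The two-point function then reduces to one-point functions in the presence of a pinned spin, and these obey a three-term recurrence over the turning points of the field.

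Section II defines the model and gives the results for a general history. Section III treats the demagnetized state, and Section IV concludes. The proofs are in Appendices A, B and C.

\section{Model and correlation functions}

The spins $S_i=\pm1$ occupy the infinite tree of coordination number $z\ge2$ (the chain is $z=2$). The local field at site $i$ is
\begin{equation}
f_i=J\sum_{j/i}S_j+H+h_i ,
\end{equation}
where $J>0$ and the sum is over the neighbors of $i$. The $h_i$ are independent, with a continuous and strictly positive density $\rho$ of zero mean. The main example is the Gaussian of variance $\Delta$. Ties such as $f_i=0$ have probability zero and are ignored.

When the applied field is raised to $H$, all down spins with $f_i>0$ are flipped, and this is repeated indefinitely. The limit is stable. It is the lowest configuration above the initial one that has no unstable down spin, so it does not depend on the order of the flips or on how the sweep is subdivided. Downward sweeps are defined symmetrically. A \emph{history} is any finite sequence of sweeps starting from $H=-\infty$ with all spins down.

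For two sites $0$ and $n$ at distance $n$, we want to compute, at the end of the history,
\begin{equation}
G^{ss}(n)=\overline{S_0S_n}-m^2,\qquad G^{sh}(n)=\overline{h_0S_n}.
\end{equation}
The overbar is the disorder average and $m=\overline{S_0}$. We say that spin $i$ is \emph{pinned} at $\sigma=\pm1$ when $h_i$ is replaced by $\sigma\infty$ for the whole history. The response to pinning is
\begin{equation}
R_\sigma(n)=\Prob(S_n=\sigma\text{ when $0$ is pinned at }\sigma)-\Prob(S_n=\sigma).
\end{equation}
Generating functions of these quantities are written $\hat G(s)=\sum_{n\ge1}G(n)s^{n-1}$. We also need
\begin{equation}
p_l(H)=\int_{(z-2l)J-H}^{\infty}\rho(h)\,dh,\qquad
\tilde p_l(H)=\int_{(z-2l)J-H}^{\infty}h\rho(h)\,dh,\qquad 0\le l\le z .
\end{equation}

\subsection{Reduced history and magnetization}

Consider a \emph{window} $W_0=(x-J,x+J)$ that the field drags along whenever it pushes against one of its ends. This is the play operator of hysteresis theory~\cite{KP1989}; the special role of the width $2J$ was found by Shukla~\cite{S2001}. Initially $x=-\infty$. An upward sweep to $H$ replaces $x$ by $\max(x,H-J)$, and a downward sweep replaces it by $\min(x,H+J)$. To the window we attach a fixed point $P$ of
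\begin{equation}
\label{F}
F_x(P)=\sum_{l=0}^{z-1}\binom{z-1}{l}P^l(1-P)^{z-1-l}p_l(x+J).
\end{equation}
Initially $P=0$. When $x$ increases (decreases), $P$ moves to the nearest fixed point above (below) its previous value. On the ascending branch of the saturation loop, $x=H-J$ and $P$ is the probability $P^*(H)$ of Ref.~\cite{DSS1997}. The rule also covers histories with jumps of the magnetization.

Let $H_0$ be the end of the final window that the field visited last, and $H_{-1}$ the other end. Put $\epsilon_k=(-1)^k\sgn(H_0-H_{-1})$. For $k\ge1$, let $H_k$ be the extreme value, in the direction $\epsilon_k$, taken by the field since its last visit to $H_{k-1}$. The list stops at the present field, $H_K=H$. We call $K$ the number of remembered reversals; the saturation loop has $K=0$. The open intervals $W_k$ with ends $H_{k-1}$ and $H_k$ are strictly nested. We add an empty sweep, $H_{K+1}=H_K$, and set
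\begin{equation}
\pi^k_l=\epsilon_k[p_l(H_k)-p_l(H_{k-1})],\qquad
\tilde\pi^k_l=\epsilon_k[\tilde p_l(H_k)-\tilde p_l(H_{k-1})],\qquad 0\le k\le K+1 .
\end{equation}

Let $Y_k$ be the probability that a spin equals $\epsilon_k$ after sweep $k$ when one of its neighbors is pinned at $-\epsilon_k$. For $k=-1,0$ we have $Y_k=P$ if $\epsilon_k=+1$ and $Y_k=1-P$ otherwise. Write $(U_k,D_k)=(Y_k,Y_{k-1})$ if $\epsilon_k=+1$ and $(U_k,D_k)=(Y_{k-1},Y_k)$ otherwise, and define
\begin{gather}
B^d_k[g_l]=\sum_{l=0}^{d}\binom dl U_k^lD_k^{d-l}g_l ,\nonumber\\
\lambda_k=B_k^{z-2}[\pi^k_{l+1}],\qquad
\delta_k=B_{k-1}^{z-2}[\pi^{k-1}_{l+1-\epsilon_k}]-B_k^{z-2}[\pi^k_{l+1-\epsilon_k}],\qquad
\kappa_k=Y_{k-1}-Y_{k+1}.
\label{coef}
\end{gather}
For $1\le k\le K+1$, $Y_k$ is the unique solution in $[0,Y_{k-2}]$ of
\begin{equation}
\label{Y}
(1-\lambda_k)Y_k=(1-\lambda_{k-1})Y_{k-2}-\delta_kY_{k-1},
\end{equation}
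and the magnetization is
\begin{equation}
\label{m}
m=2B_0^z[p_l(H_0)]-1+2\sum_{k=1}^K\epsilon_kB_k^z[\pi_l^k].
\end{equation}
Up to notation, Eqs.~(\ref{Y}) and (\ref{m}) are the nested-loop equations of Colaiori, Gabrielli and Zapperi~\cite{CGZ2002}. The correlation functions require no further nonlinear equation.

\subsection{Correlation functions}

Our first result is that, after any history,
\begin{equation}
\label{main1}
\boxed{\ \hat G^{ss}(s)=2(1+m)\hat R_+(s)+2(1-m)\hat R_-(s)-4(1-s)\hat R_+(s)\hat R_-(s).\ }
\end{equation}
The second result gives $R_\pm$ and $G^{sh}$. For a sequence $q=(q_k)_{k\ge-1}$ with $q_{-1}=q_0$, define $\hz_{-1}=\hz_0=q_0/(1-s\lambda_0)$ and
\begin{equation}
\label{rec}
(1-s\lambda_k)\hz_k=(1-s\lambda_{k-1})\hz_{k-2}+s\delta_k\hz_{k-1}+q_k-q_{k-2},\qquad 1\le k\le K+1 .
\end{equation}
Then
\begin{equation}
\label{main2}
\boxed{\ \hat R_\sigma={\cal R}[q^\sigma],\qquad \hat G^{sh}=2{\cal R}[q^h],\qquad\text{where}\quad{\cal R}[q]=\sum_{k=0}^K\kappa_k\hz_k(s).\ }
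\end{equation}
Here $q^\sigma_k=1-Y_k$ if $\epsilon_k=\sigma$ and $q_k^\sigma=Y_k$ otherwise, while
\begin{equation}
\label{qh}
q^h_{-1}=q^h_0=B_0^{z-1}[\tilde p_l(x+J)],\qquad
q^h_k=q^h_{k-2}+\epsilon_k\Big(B_k^{z-1}[\tilde\pi^k_{l+(1-\epsilon_k)/2}]-B_{k-1}^{z-1}[\tilde\pi^{k-1}_{l+(1-\epsilon_k)/2}]\Big).
\end{equation}

The rates satisfy $1>\lambda_0>\lambda_1>\dots>\lambda_K>0$ and $(z-1)\lambda_0=F_x'(P)\le1$. The responses have the form $R_\sigma(n)=\sum_{k=0}^KR_{\sigma,k}\lambda_k^{n-1}$, where $R_{\sigma,k}$ is the value of $(1-s\lambda_k)\hat R_\sigma$ at $s=1/\lambda_k$. For all $n\ge1$,
\begin{equation}
\label{sum}
G^{ss}(n)=\sum_{k=0}^K[a_k+b_k(n-1)]\lambda_k^{n-1},\qquad
G^{sh}(n)=\sum_{k=0}^Kc_k\lambda_k^{n-1}.
\end{equation}
The coefficient $c_k$ is the value of $(1-s\lambda_k)\hat G^{sh}$ at $s=1/\lambda_k$, and
\begin{align}
a_k&=2(1+m)R_{+,k}+2(1-m)R_{-,k}-4R_{+,k}R_{-,k}
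+4(1-\lambda_k)\sum_{j\ne k}\frac{R_{+,k}R_{-,j}+R_{+,j}R_{-,k}}{\lambda_k-\lambda_j},\nonumber\\
b_k&=4\,\frac{1-\lambda_k}{\lambda_k}\,R_{+,k}R_{-,k}.
\label{ab}
\end{align}

As a check, take the ascending branch of the saturation loop. Then $K=0$, $R_{+,0}=(1-P)\kappa_0$, $R_{-,0}=P\kappa_0$ and $1+m=2P(1+\kappa_0)$, with $\kappa_0=Q^*-P^*$ in the notation of Ref.~\cite{IR2011}. We recover Eq.~(\ref{sat}) with
\begin{equation}
a=4P\kappa_0[2(1-P)-P\kappa_0],\qquad b=4P(1-P)\kappa_0^2\,\frac{1-\lambda_0}{\lambda_0},\qquad c=2\kappa_0q_0^h,
\end{equation}
in agreement with Refs.~\cite{IR2011,HPT2012}. The first new case is a reversal curve, $K=1$. With $r=\delta_1/(\lambda_0-\lambda_1)$, Eq.~(\ref{rec}) gives
\begin{equation}
R_\sigma(n)=q_0^\sigma(\kappa_0+r\kappa_1)\lambda_0^{n-1}+\kappa_1(q_1^\sigma-rq_0^\sigma)\lambda_1^{n-1}.
\end{equation}
The same expression with $q^h$ in place of $q^\sigma$ is $G^{sh}(n)/2$.

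No history can cancel the slowest term in Eq.~(\ref{sum}). Indeed,
\begin{equation}
\label{lead}
b_0=4P(1-P)\,\frac{1-\lambda_0}{\lambda_0}\,Z^2>0,\qquad c_0=2q_0^hZ>0,\qquad Z=\sum_{k=0}^K\kappa_ke_k,
\end{equation}
where $e_{-1}=e_0=1$ and
\begin{equation}
\label{ek}
(\lambda_0-\lambda_k)e_k=(\lambda_0-\lambda_{k-1})e_{k-2}+\delta_ke_{k-1}.
\end{equation}
The correlation length of both functions is therefore exactly $\xi=-1/\ln\lambda_0$, which depends only on $x$ and $P$. It stays frozen while the field moves inside the window, although the magnetization changes. The ratio $b_0/c_0^2$ is frozen as well. In particular, suppose that the field is reversed at the critical point, where $(z-1)\lambda_0=1$. Then the sums of $G^{ss}$ and $G^{sh}$ over all sites remain infinite for as long as the field stays in the window.

\subsection{Domain lengths}

Along any infinite path of the lattice, the lengths $L$ of the successive runs of equal spins are independent. For a run of sign $\sigma$,
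\begin{equation}
\label{dom}
\varphi_\sigma(s)\equiv\overline{s^L}=\frac{1-(1-s)\hz_k/Y_k}{1+(1-s)\hz_{k'}/Y_{k'}} .
\end{equation}
Here $\{k,k'\}=\{K,K+1\}$ with $\epsilon_k=\sigma$, and the $\hz$'s are computed with $q=q^{-\sigma}$. This determines every multi-spin correlation function along a path. For $z=2$ it gives the complete probability law of the configuration.

\section{Demagnetized state}

A sample is demagnetized by an oscillating field of slowly decreasing amplitude~\cite{DDMZ2002,CGZ2002}. We raise the field to $H_0=J$, so that $x=0$. We then apply $H_k=(-1)^kJ(1-k/K)$ for $1\le k\le K$, and let $K\to\infty$. In this section $\rho$ is even and continuously differentiable, and we assume that $P=1/2$ and $(z-1)\lambda_0<1$. These two conditions always hold in the chain. For Gaussian fields they describe the phase above the critical disorder, in which demagnetization is possible~\cite{CGZ2002}.

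In the limit, $Y_k$ and $\lambda_k$ become functions $U(t)$ and $\lambda(t)$ of the amplitude $t=|H_k|\in[0,J]$. With $\rho_z(t)=\sum_{l=0}^{z-2}\binom{z-2}{l}\rho\big(t+(z-2-2l)J\big)$, they are determined by
\begin{equation}
\label{ode}
U'=U^{z-1}\,\frac{\rho_z(t)+\rho_z(2J-t)}{1-(z-1)\lambda},\qquad
\lambda=2U^{z-2}\int_0^t\rho_z(u)\,du,\qquad U(J)=\frac12 .
\end{equation}
The recurrence (\ref{rec}) can now be integrated. Define
\begin{equation}
\label{Psi}
\Psi(t,s)=\exp\left[-(1-s)\int_0^t\frac{U'(u)}{U(u)}\,\frac{du}{1-s\lambda(u)}\right].
\end{equation}
We show in Appendix C that the correlation functions converge at every distance, and that the limits satisfy
\begin{equation}
\label{DS}
\boxed{\ \hat G^{ss}(s)=\frac{1-\Psi(J,s)^2}{1-s},\qquad
\hat G^{sh}(s)=\frac{4}{1-s}\int_0^Jq^h(t)\,\frac{\partial}{\partial t}\big[U(1-\Psi)\big]\,dt .\ }
\end{equation}
The function $q^h(t)$ is the limit of Eq.~(\ref{qh}):
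\begin{equation}
\label{qht}
q^h(J)=2^{1-z}\sum_{l=0}^{z-1}\binom{z-1}{l}\tilde p_l(J),\qquad
\frac{dq^h}{dt}=U^{z-2}\sum_{l=0}^{z-1}\binom{z-1}{l}\Big\{lU'\,[\tilde p_l(t)-\tilde p_l(-t)]+U\tilde p_l'(t)\Big\}.
\end{equation}

The decay rates now fill the interval $[0,\lambda_0]$, where $\lambda_0=\lambda(J)$. Such a continuum could change the power of $n$ that multiplies $\lambda_0^n$. It does not, because the function
\begin{equation}
\label{gamma}
\gamma(t)=U^{z-2}[\rho_z(2J-t)-\rho_z(t)]
\end{equation}
vanishes at $t=J$. As $n\to\infty$,
\begin{equation}
\label{DSasym}
G^{ss}(n)\sim(1-\lambda_0)\exp\left[2(1-\lambda_0)\int_0^J\frac{\gamma\,dt}{(1-\lambda)(\lambda_0-\lambda)}\right]n\lambda_0^n .
\end{equation}
Thus the demagnetized state has the same correlation length as the saturation loop at $H=J$.

For the Gaussian chain everything is explicit. One has $\lambda(t)=\mathrm{erf}(t/\sqrt{2\Delta})$ and
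\begin{equation}
\hat G^{ss}(s)=\frac1{1-s}\left\{1-\exp\left[-2(1-s)\int_0^J\frac{\rho(t)+\rho(2J-t)}{[1-\lambda(t)][1-s\lambda(t)]}\,dt\right]\right\}.
\end{equation}
The structure factor at wavevector $Q$ is $1+2\,\mathrm{Re}[e^{iQ}\hat G^{ss}(e^{iQ})]$. At weak disorder $\xi\sim J\sqrt{\pi/2\Delta}\,\exp(J^2/2\Delta)$, whereas the correlation length of the ground state is only of order $J^2/\Delta$~\cite{FLM2001}. This is consistent with the numerical observation~\cite{A2005} that, as the disorder is lowered, domains grow faster in the demagnetized state than in the ground state.

\section{Summary and conclusion}

The two-point functions of the driven RFIM on the Bethe lattice are given, after any history, by the identity (\ref{main1}) and the linear recurrence (\ref{rec}). The single rate of the saturation loop is replaced by $K+1$ rates. The slowest is fixed by the last position of a window of width $2J$, and the reversals inside the window only change its amplitude. The domains along a path are independent, and the demagnetization limit can be integrated in closed form.

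Below the critical disorder the results of Section II hold for every finite sequence of loops, but we have not found a closed form for the limit $K\to\infty$. We have also not studied the direct correlation functions of Ref.~\cite{IR2011} inside the loop. The proofs use the absence of cycles and the equality of all couplings, so they do not extend as they stand to Euclidean lattices or to random bonds.

\appendix

\section{Structure of the metastable states}

For a bond $(i,j)$, the \emph{$j$ side} is the subtree that contains $j$ once the bond is removed. If $i$ is pinned, the configuration on the $j$ side depends only on the random fields on that side. We use two standard consequences of the monotonicity of the dynamics~\cite{SDKKRS1993}.

\emph{No passing.} Raising some of the random fields cannot lower any spin, at any stage of the history.

\emph{Return-point memory.} If the field goes from $H_a$ to $H_b$ and stays between these values, the final state is that of the monotone sweep. To see this, let $H_a<H_b$ and let the monotone sweep lead from $S$ to $S'$. In this range of fields $S$ has no unstable up spin and $S'$ has no unstable down spin, so the state stays between $S$ and $S'$. At the end it is above $S$ and stable at $H_b$, hence above $S'$.

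\subsection{Messages and soft spins}

To each directed bond we attach a \emph{message}
\begin{equation}
\label{eta}
\eta_{j\to i}=\sgn v_{j\to i},\qquad v_{j\to i}=x+h_j+J\sum_{l/j,\ l\ne i}\eta_{l\to j}.
\end{equation}
Initially all messages equal $-1$. Whenever $x$ changes, we iterate Eq.~(\ref{eta}) at the new value of $x$, starting from the old messages. The iteration is monotone, so it converges to a solution.

By construction $\eta_{j\to i}$ depends only on the random fields on the $j$ side. The messages entering a site are therefore independent, and one iteration applies $F_x$ to the probability of the value $+1$. Hence $\Prob(\eta_{j\to i}=+1)=P$, with $0<P<1$. If $x$ has increased, then $F_x(p)>p$ from the old value of $P$ up to the new one, so that $F_x'(P)\le1$. The same bound follows if $x$ has decreased. Since $p_l(x+J)=p_{l+1}(x-J)$, differentiating Eq.~(\ref{F}) gives
\begin{equation}
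\label{stab}
(z-1)\lambda_0=F_x'(P)\le1 .
\end{equation}
For $z=2$ we have $\lambda_0=\pi_1^0<1$, so $\lambda_0<1$ for all $z$.

Let $\theta_i=-h_i-J\sum_{j/i}\eta_{j\to i}$. We call site $i$ \emph{soft} if $\theta_i\in W_0$ and \emph{hard} otherwise. Since $v_{i\to j}=x-\theta_i-J\eta_{j\to i}$,
\begin{equation}
\label{softhard}
\eta_{i\to j}=\sgn(x-\theta_i)\quad\text{if $i$ is hard},\qquad
\eta_{i\to j}=-\eta_{j\to i}\quad\text{if $i$ is soft}.
\end{equation}

A \emph{chain} of sign $\epsilon$ is a sequence $i_0,i_1,\dots$ of neighboring soft sites with $\eta_{i_{r+1}\to i_r}=\epsilon$. We claim that almost surely there is no infinite chain. By Eq.~(\ref{softhard}), a chain never backtracks and has $0<\epsilon\,v_{i_{r+1}\to i_r}<2J$ for all $r$. Take $\epsilon=+1$; the other case is symmetric. Let $\omega$ be the probability that a given directed bond begins an infinite non-backtracking sequence with $0<v_{i_{r+1}\to i_r}<2J$. Conditioning on the number $l$ of positive messages that feed this bond, we get
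\begin{equation}
\omega=\sum_{l=0}^{z-1}\binom{z-1}{l}\big[P^l-(P-\omega)^l\big](1-P)^{z-1-l}\pi_l^0\ \le\ (z-1)\lambda_0\,\omega .
\end{equation}
If $\omega>0$ and $z\ge3$, the term $l=z-1$ makes the inequality strict, which contradicts Eq.~(\ref{stab}). If $z=2$, then $\lambda_0<1$. Hence $\omega=0$ in all cases.

Pinning finitely many spins does not change $v_{j\to i}$ when the $j$ side contains none of them. It therefore cannot create an infinite chain. The rest of this appendix uses no other probabilistic input, so it also holds in the presence of pinned spins.

We call a configuration \emph{admissible} if
\begin{enumerate}
\item[(a)] $S_i=\sgn(x-\theta_i)$ at every hard site;
\item[(b)] $S_i=\eta_{i\to j}$ whenever $i$ and $j$ are neighbors with $S_i\ne S_j$.
\end{enumerate}
By Eq.~(\ref{softhard}), (a) implies (b) on every bond with a hard end. We now prove that the state is always admissible, and that
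\begin{equation}
\label{edge}
S_i=\sgn(H-\theta_i)\qquad\text{when } H=x\pm J .
\end{equation}
The configurations (\ref{edge}) are admissible because all their soft spins are equal. We proceed by induction over the sweeps, each being split into a part that leaves the window fixed and a part that moves it.

\subsection{Sweeps inside the window}

Let $|H-x|\le J$, let $S$ be admissible, and write
\begin{equation}
f_i=H-\theta_i+J\sum_{j/i}(S_j-\eta_{j\to i}).
\end{equation}
Suppose that $i$ is hard and up. Then $H-\theta_i>0$. A hard neighbor contributes zero to the sum, and a soft neighbor has $\eta_{j\to i}=-1$. Hence $f_i>0$. By symmetry, all hard spins are stable.

Now consider a sweep in the direction $\epsilon$ and a soft spin $S_i=-\epsilon$. By (b), every neighbor with $\eta_{j\to i}=-\epsilon$ has $S_j=-\epsilon$. Therefore
\begin{equation}
\epsilon f_i=\epsilon(H-\theta_i)-2J\,\#\{j:\ \eta_{j\to i}=\epsilon,\ S_j=-\epsilon\}.
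\end{equation}
Since $|H-\theta_i|<2J$, the spin is unstable if and only if the first term is positive and the set is empty. After it flips, any neighbor with $S_j=-\epsilon$ has $\eta_{j\to i}=-\epsilon$ and $\eta_{i\to j}=\epsilon$. Admissibility is thus preserved. The final state $S'$ of the sweep obeys the following rule.

\medskip\noindent
\textbf{(R)} \emph{Only soft spins with $S_i=-\epsilon$ can change. Such a spin has $S_i'=\epsilon$ if and only if $\epsilon(H-\theta_i)>0$ and $S'_j=\epsilon$ for every neighbor with $\eta_{j\to i}=\epsilon$.}
\medskip

This rule determines $S'$. Two solutions that differ at $i$ must also differ at a soft neighbor with $\eta_{j\to i}=\epsilon$, and repeating the argument would give an infinite chain. At $H=x+\epsilon J$, setting all soft spins to $\epsilon$ solves (R). This proves Eq.~(\ref{edge}) for sweeps inside the window.

\subsection{Sweeps that move the window}

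By symmetry it suffices to raise the field from $x+J$ to $H'=x'+J$. The initial state $S$ is given by Eq.~(\ref{edge}), or else all spins and messages equal $-1$. Let $\eta^{(r)}$ be the iterates of Eq.~(\ref{eta}), which increase from $\eta$ to $\eta'$. Let $\tilde S$ be the true final state, and put $S'_i=\sgn(H'-\theta_i')$. We must show that $\tilde S=S'$. For any neighbors $i$ and $j$,
\begin{equation}
\label{Sv}
S'_j=\sgn\big[v'_{j\to i}+J(1+\eta'_{i\to j})\big]\ge\eta'_{j\to i},
\end{equation}
and likewise $S_j\ge\eta_{j\to i}$.

Suppose that $S_i'=-1$. Then Eq.~(\ref{Sv}) gives $\eta'_{i\to j}=-1$, and hence $S_j'=\eta'_{j\to i}$, for all neighbors $j$. The local field at $i$ in $S'$ is then $H'-\theta_i'<0$. Thus $S'$ has no unstable down spin. Since $S'\ge S$, we get $\tilde S\le S'$.

Conversely, $\eta^{(0)}_{j\to i}\le S_j\le\tilde S_j$. If $\eta^{(r)}_{l\to j}\le\tilde S_l$ on all bonds, then
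\begin{equation}
\eta^{(r+1)}_{j\to i}=\sgn\Big(H'-J+h_j+J\sum_{l/j,\ l\ne i}\eta^{(r)}_{l\to j}\Big)\le\sgn f_j(\tilde S)=\tilde S_j .
\end{equation}
Hence $\eta'_{j\to i}\le\tilde S_j$ on all bonds, and $S_i'\le\sgn f_i(\tilde S)=\tilde S_i$. This completes the induction.

\subsection{Decoupling at a domain wall}

From now on the messages are those of the final window. Let $S^{-1}$ and $S^0$ be the configurations (\ref{edge}) at $H_{-1}$ and $H_0$. For $k\ge1$, let $S^k$ be obtained from $S^{k-1}$ by a monotone sweep to $H_k$. By return-point memory the final state is $S^K=S^{K+1}$.

Since $S^{k-2}$ is stable at $H_{k-2}$, the extremal characterization of a sweep shows inductively that
\begin{equation}
\label{nest}
S^k\ \text{lies between}\ S^{k-1}\ \text{and}\ S^{k-2}.
\end{equation}
We write $S_i^k=S_i^{k-1}+2\epsilon_kX_i^k$ with $X_i^k\in\{0,1\}$. Then $X_i^0=1$ means that $i$ is soft, and Eq.~(\ref{nest}) gives $X_i^k\le X_i^{k-1}$.

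\medskip\noindent
\textbf{(D)} \emph{Let $\sigma=\eta_{i\to j}$. Suppose that $S_i^l=\sigma$ for all $1\le l\le k$ with $\epsilon_l=\sigma$. Then $S^{-1},\dots,S^k$ on the $j$ side are the same as when $i$ is pinned at $\sigma$.}
\medskip

To prove (D), compare the two systems on the $j$ side. The messages directed towards $i$ agree, since they depend only on the random fields behind them. The pinned spin sends the message $\sigma$. By Eq.~(\ref{eta}) and induction on the distance, the messages directed away from $i$ also agree. So do the $\theta$'s, $S^{-1}$ and $S^0$. Spin $i$ enters rule (R) on the $j$ side only in the sweeps $l$ with $\epsilon_l=\sigma$, and only through $S_i^l$. This value is $\sigma$ in both systems. Since (R) has a unique solution, (D) follows.

\medskip\noindent
\textbf{(W)} \emph{Two neighbors have final values $S_i=\sigma$ and $S_j=-\sigma$ if and only if $S_i=\sigma$ when $j$ is pinned at $-\sigma$, and $S_j=-\sigma$ when $i$ is pinned at $\sigma$. In that case the final state on each side is that of the corresponding pinned system.}
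\medskip

The ``if'' part follows from no passing. Conversely, suppose that $S_i^K=\sigma=-S_j^K$. Then $\eta_{i\to j}=\sigma$ by (b). Moreover, Eq.~(\ref{nest}) gives $\sigma S_i^l\ge\sigma S_i^K$ for all $l\le K$ with $\epsilon_l=\sigma$. Hence (D) applies to the $j$ side with $k=K$. The same argument applies to the $i$ side.

\section{Calculation of $G^{ss}(n)$ and $G^{sh}(n)$}

\subsection{Reduction to the response functions}

Label a path $0,1,\dots,n$. For $1\le j\le n$, define the events
\begin{equation}
E_j=\{S_0=+1\text{ when $j$ is pinned at }-1\},\qquad
E'_j=\{S_n=-1\text{ when $j-1$ is pinned at }+1\},
\end{equation}
and let $E_0$ be empty. For $S_0$, pinning $j$ is equivalent to pinning both $j$ and $j+1$. No passing therefore gives
\begin{equation}
E_1\subset\dots\subset E_n\subset\{S_0=+1\},\qquad\text{and similarly}\qquad E'_n\subset\dots\subset E'_1\subset\{S_n=-1\}.
\end{equation}
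If $S_0=+1$ and $S_n=-1$, some bond has $S_{j-1}=+1$ and $S_j=-1$. By (W), both $E_j$ and $E_j'$ then occur. Hence
\begin{equation}
\{S_0=+1,\ S_n=-1\}=\bigcup_{j=1}^n(E_j\cap E_j')=\bigcup_{j=1}^n\big[(E_j\setminus E_{j-1})\cap E_j'\big].
\end{equation}
The last union is disjoint. The events $E_j\setminus E_{j-1}$ and $E_j'$ depend on the random fields on opposite sides of the bond $(j-1,j)$, so they are independent. Also $\Prob(E_j)=(1+m)/2-R_-(j)$ and $\Prob(E_j')=(1-m)/2-R_+(n+1-j)$. The probability $\Phi(n)$ of the event on the left is thus a convolution, with
\begin{equation}
\hat\Phi(s)=(1-s)\left[\frac{1+m}{2(1-s)}-\hat R_-(s)\right]\left[\frac{1-m}{2(1-s)}-\hat R_+(s)\right].
\end{equation}
The lattice has a symmetry that exchanges $0$ and $n$, so $G^{ss}(n)=1-m^2-4\Phi(n)$. This proves Eq.~(\ref{main1}).

\subsection{Flip probabilities}

For $-1\le k\le K+1$, let $y^k_{j\to i}$ be the indicator of the event that $S_j^k=\epsilon_k$ when $i$ is pinned at $-\epsilon_k$. It depends only on the $j$ side, and its mean is $Y_k$. By Eq.~(\ref{edge}), $y^k_{j\to i}={\bf 1}[\eta_{j\to i}=\epsilon_k]$ for $k=-1,0$. By Eq.~(\ref{nest}), $y^k_{j\to i}\le y^{k-2}_{j\to i}$. We claim that, for $0\le k\le K+1$,
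\begin{equation}
\label{prod}
X_i^k=\sum_{\{\sigma_j=\pm1\}}{\bf 1}\Big[-h_i-J\sum_{j/i}\sigma_j\in W_k\Big]
\prod_{j:\,\sigma_j=\epsilon_k}y^k_{j\to i}\prod_{j:\,\sigma_j=-\epsilon_k}y^{k-1}_{j\to i}.
\end{equation}

Only the term $\sigma_j=\eta_{j\to i}$ can be nonzero. For $k=0$ the formula is the definition of a soft site, and for $k=K+1$ both sides vanish. Both sides are nonincreasing in $k$. In the induction step we may therefore assume that both equal $1$ at step $k-1$. Then $\theta_i\in W_{k-1}$, the factors $y^{k-1}$ equal $1$, and $S_i^l=\epsilon_l$ for all $l\le k-1$.

A neighbor with $\eta_{j\to i}=\epsilon_k$ has $\eta_{i\to j}=-\epsilon_k$, so (D) applies up to step $k$. Thus $S_j^k=\epsilon_k$ if and only if $y^k_{j\to i}=1$. Furthermore, for $\theta_i\in W_{k-1}$, the condition $\epsilon_k(H_k-\theta_i)>0$ means $\theta_i\in W_k$. Rule (R) is then exactly Eq.~(\ref{prod}).

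The factors in each term of Eq.~(\ref{prod}) are independent. Hence $\overline{X_i^k}=B_k^z[\pi_l^k]$, which together with Eq.~(\ref{edge}) gives Eq.~(\ref{m}). A neighbor pinned at $\sigma$ has $y^k={\bf 1}[\epsilon_k=\sigma]$. With one such neighbor, the mean of $X_i^k$ is
\begin{equation}
A_k^\sigma=B_k^{z-1}[\pi^k_{l+(1+\sigma)/2}].
\end{equation}
In the system where $i$ is pinned at $-\epsilon_k$, the definitions give
\begin{equation}
\label{yX}
y^k_{j\to i}-y^{k-2}_{j\to i}=X_j^k-X_j^{k-1}.
\end{equation}
Averaging this identity, we obtain
\begin{equation}
\label{YA}
Y_k-A_k^{-\epsilon_k}=Y_{k-2}-A_{k-1}^{-\epsilon_k},
\end{equation}
which is Eq.~(\ref{Y}) by Pascal's rule.

We have $Y_k\le Y_{k-2}$, and $Y_k>0$ because $\rho$ has unbounded support in both directions. The $\pi_l^k$ decrease strictly with $k$ and vanish only for $k=K+1$. It follows that
\begin{equation}
\label{pos}
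\lambda_0>\dots>\lambda_K>\lambda_{K+1}=0,\qquad\delta_k>0,\qquad\kappa_k=A_k^{\epsilon_k}-A_{k+1}^{\epsilon_k}>0 .
\end{equation}
As a function of $Y_k\in[0,Y_{k-2}]$, the left side of Eq.~(\ref{YA}) has derivative $1-(z-1)\lambda_k>1-(z-1)\lambda_0\ge0$. The solution in this interval is therefore unique.

\subsection{Propagation along a path}

Consider a path $0,1,2,\dots$. To compute $R_\sigma$ we pin site $0$ at $\sigma$ and set
\begin{equation}
\zeta_k(n)=\sigma\epsilon_k\big(\overline{y^k_{n\to n+1}}-Y_k\big).
\end{equation}
To compute $G^{sh}$ we pin nothing and set $\zeta_k(n)=\epsilon_k\overline{h_0\,y^k_{n\to n+1}}$. In the first case $\zeta_k(0)=q_k^\sigma$. In the second case $\zeta_k(0)=q_k^h$, as one sees by averaging Eq.~(\ref{eta}), and then Eqs.~(\ref{prod}) and (\ref{yX}), with the weight $h_0$. In both cases $\zeta_{-1}(n)=\zeta_0(n)$, because $y^{-1}+y^0=1$.

Let $n\ge1$. The field $h_n$ and the $z-2$ side branches at $n$ are independent of the $(n-1)$ side of the bond $(n-1,n)$. With probability $\lambda_0$ they are such that $\eta_{n\to n+1}$ copies $\eta_{n-1\to n}$. Otherwise they fix its value. Hence $\zeta_0(n)=\lambda_0\zeta_0(n-1)$.

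For $k\ge1$, we apply Eq.~(\ref{yX}) to the bond $n\to n+1$, insert Eq.~(\ref{prod}), and average over $h_n$ and the side branches. The right side becomes
\begin{equation}
\lambda_k\,y^k_{n-1\to n}-\lambda_{k-1}\,y^{k-2}_{n-1\to n}-\delta_k\,y^{k-1}_{n-1\to n}.
\end{equation}
Since $\epsilon_{k-1}=-\epsilon_k$, the remaining average gives
\begin{equation}
\zeta_k(n)-\zeta_{k-2}(n)=\lambda_k\zeta_k(n-1)-\lambda_{k-1}\zeta_{k-2}(n-1)+\delta_k\zeta_{k-1}(n-1).
\end{equation}
For $\hz_k(s)=\sum_{n\ge0}\zeta_k(n)s^n$, this is Eq.~(\ref{rec}).

It remains to average $S_n=S_n^0+2\sum_{k=1}^K\epsilon_kX_n^k$. By Eq.~(\ref{edge}), changing $\eta_{n-1\to n}$ from $-1$ to $+1$ raises the mean of $S_n^0$ by $2A_0^{\epsilon_0}$. By Eq.~(\ref{prod}), the mean of $X_n^k$ given the $(n-1)$ side is $A_k^{\epsilon_k}y^k_{n-1\to n}+A_k^{\epsilon_{k-1}}y^{k-1}_{n-1\to n}$. Therefore $R_\sigma(n)$ in the first case, and $G^{sh}(n)/2$ in the second, equals
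\begin{equation}
A_0^{\epsilon_0}\zeta_0(n-1)+\sum_{k=1}^K\big[A_k^{\epsilon_k}\zeta_k(n-1)-A_k^{\epsilon_{k-1}}\zeta_{k-1}(n-1)\big]=\sum_{k=0}^K\kappa_k\zeta_k(n-1).
\end{equation}
Here we used Eq.~(\ref{pos}) and $A_{K+1}^{\pm}=0$. This proves Eq.~(\ref{main2}).

The $\lambda_k$ are distinct. By induction on Eq.~(\ref{rec}), each $\hz_k$ with $k\le K$ is a rational function that vanishes at infinity and has at most simple poles, located at $1/\lambda_0,\dots,1/\lambda_k$. Partial fractions in Eqs.~(\ref{main1}) and (\ref{main2}) then give Eqs.~(\ref{sum}) and (\ref{ab}).

Finally, multiply Eq.~(\ref{rec}) by $1-s\lambda_0$ and let $s\to1/\lambda_0$. This shows that $(1-s\lambda_0)\hz_k\to q_0e_k$, with $e_k$ given by Eq.~(\ref{ek}). By Eq.~(\ref{pos}), all the $e_k$ and $Z$ are positive. Moreover $q_0^+=1-P$ and $q_0^-=P$, and $q_0^h>0$ because $\tilde p_l>0$ for a positive density of zero mean. This proves Eq.~(\ref{lead}).

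\subsection{Domain lengths}

By (W), a wall of given orientation on the bond $(n,n+1)$ is the intersection of two events, one for each side. On this event the configuration on each side is a function of the random fields on that side. Given the wall, the spins ahead of it are therefore independent of those behind it. Their law depends only on the orientation, even if a spin behind the wall is pinned. Successive runs thus have independent lengths. These lengths are finite, because arbitrarily large random fields of both signs occur along the path.

Now pin site $0$ at $-\sigma$, and take $k,k'$ as in Eq.~(\ref{dom}). By (W), for $n\ge0$,
\begin{align}
\Prob(S_n=-\sigma,\ S_{n+1}=\sigma)&=[Y_{k'}+\zeta_{k'}(n)]\,Y_k,\nonumber\\
\Prob(S_n=\sigma,\ S_{n+1}=-\sigma)&=[Y_k-\zeta_k(n)]\,Y_{k'} .
\end{align}
Each wall of the second kind ends a run of sign $\sigma$ that began at a unique wall of the first kind. The generating function of the second sequence is therefore $\varphi_\sigma(s)$ times that of the first. This is Eq.~(\ref{dom}).

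\section{Calculation of the correlation functions in the demagnetized state}

\subsection{Continuum limit}

Fix $|s|<1$ and let $\tau=2J/K$. Each binomial sum $B_k^d[\cdot]$ in Eqs.~(\ref{coef}), (\ref{m}), (\ref{qh}) and (\ref{YA}) is a fixed $C^2$ function of $U_k$, $D_k$ and the two ends of $W_k$. An upward sweep changes only $U_k$ and the upper end. A downward sweep changes only $D_k$ and the lower end. The end moves by $\tau$, except for $k=1$ and $k=K+1$, where it moves by $\tau/2$.

The derivative of the left side of Eq.~(\ref{YA}) is at least $1-(z-1)\lambda_0>0$, so all increments are $O(\tau)$. Treat the even and odd terms of $Y_k$, $q_k$ and $\hz_k$ as separate unknowns. By Taylor's formula, two consecutive sweeps form one Euler step, with error $O(\tau^2)$, of a system of differential equations in $t$. This system is linear in the $\hz$'s, and its coefficients are Lipschitz for $0\le U,D\le1/2$. Gronwall's inequality gives uniform convergence to its solution, with error $O(\tau)$. The generating functions thus converge for $|s|<1$. Their coefficients are uniformly bounded, so they converge as well.

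Because $\rho$ is even and $P=1/2$, the limiting problem is invariant under spin reversal. This operation exchanges the two sweep directions, $U$ with $D$, and $q^+$ with $q^-$. By uniqueness, $U=D$ and $\hat R_+=\hat R_-$ in the limit. For the invariant sources $q^h$ and $q^++q^-\equiv1$, the even and odd terms have common limits $q(t)$ and $\hz(t)$. Also $m\to0$. To see this, write
\begin{equation}
m=\tfrac12\,\overline{(S_i^0+S_i^{-1})}+\sum_{k=0}^K\epsilon_k\big(\overline{X_i^k}-\overline{X_i^{k+1}}\big).
\end{equation}
The first term vanishes by symmetry. The terms of the sum are $O(\tau)$ and, apart from those at its ends, cancel in pairs up to $O(\tau^2)$.

At $U=D$, the definition of $\lambda_k$ gives the second of Eqs.~(\ref{ode}). The derivatives of $A^-_k$ with respect to $U$ and to the upper end are $(z-1)\lambda$ and $U^{z-1}[\rho_z(t)+\rho_z(2J-t)]$. Equation (\ref{YA}) then gives the first of Eqs.~(\ref{ode}). Equation (\ref{qht}) follows from Eq.~(\ref{qh}) in the same way. Differentiating $\lambda$ and using Eq.~(\ref{ode}), we find that the function (\ref{gamma}) satisfies
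\begin{equation}
\label{gam2}
\gamma=(1-\lambda)\frac{U'}{U}-\lambda'=\frac{[(1-\lambda)U]'}{U}.
\end{equation}
Here $U>0$ on $[0,J]$, since $U'/U$ is bounded.

Next we rewrite Eqs.~(\ref{Y}) and (\ref{rec}) as
\begin{align}
(1-\lambda_k)(Y_{k-2}-Y_k)&=\delta_kY_{k-1}+(\lambda_{k-1}-\lambda_k)Y_{k-2},\nonumber\\
(1-s\lambda_k)(\hz_{k-2}-\hz_k)&=-s\big[\delta_k\hz_{k-1}-(\lambda_{k-1}-\lambda_k)\hz_{k-2}\big]+q_{k-2}-q_k .
\end{align}
By symmetry, $\lambda_{k-1}-\lambda_k=\lambda'\tau/2+O(\tau^2)$. The first line and Eq.~(\ref{gam2}) then give $\delta_k-(\lambda_{k-1}-\lambda_k)=\gamma\tau+O(\tau^2)$. Moreover $\kappa_k=U'\tau+O(\tau^2)$, and there are two sweeps in each step $\tau$. In the limit,
\begin{equation}
(1-s\lambda)\hz'=-s\gamma\hz+q',\qquad\hz(J)=\frac{q(J)}{1-s\lambda_0},\qquad{\cal R}[q]=2\int_0^JU'\hz\,dt .
\end{equation}

\subsection{Integration and large-distance behavior}

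Put $\Xi=(1-s\lambda)U\hz$, so that $\Xi(J)=U(J)q(J)$. By Eqs.~(\ref{gam2}) and (\ref{Psi}),
\begin{equation}
\Xi'=(1-s)U'\hz+Uq',\qquad(\Psi\,\Xi)'=\Psi Uq'.
\end{equation}
The first relation gives $(1-s){\cal R}[q]=2[\Xi(J)-\Xi(0)-\int_0^JUq'dt]$. The second gives $\Xi(0)=\Psi(J,s)\Xi(J)-\int_0^J\Psi Uq'dt$. Integrating by parts and using $\Psi(0,s)=1$, we obtain
\begin{equation}
{\cal R}[q]=\frac2{1-s}\int_0^Jq(t)\,\frac{\partial}{\partial t}\big[U(1-\Psi)\big]\,dt .
\end{equation}
For $q=q^h$ this is the second of Eqs.~(\ref{DS}). For $q\equiv1$ it gives $2\hat R_\pm=[1-\Psi(J,s)]/(1-s)$. Inserting this and $m=0$ in Eq.~(\ref{main1}) gives the first of Eqs.~(\ref{DS}).

Since $G^{ss}(0)=1$, the coefficient of $s^n$ in $\Psi(J,s)^2$ is $G^{ss}(n)-G^{ss}(n+1)$. Substituting $U'/U=(\lambda'+\gamma)/(1-\lambda)$ in Eq.~(\ref{Psi}), we find
\begin{equation}
\Psi(J,s)^2=\left(\frac{1-\lambda_0}{1-s\lambda_0}\right)^2g(s),\qquad
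g(s)=\exp\sum_{j\ge1}\nu_j(s^j-1),\qquad\nu_j=2\int_0^J\gamma\lambda^{j-1}dt .
\end{equation}
Now $\gamma=O(J-t)$, and $\lambda'\ge2U^{z-2}\rho_z$ is bounded away from zero. Hence
\begin{equation}
\sum_{j\ge1}|\nu_j|\lambda_0^{-j}\le2\int_0^J\frac{|\gamma|\,dt}{\lambda_0-\lambda}<\infty .
\end{equation}
The Taylor series $\sum_jg_js^j$ of $g$ therefore converges absolutely at $s=1/\lambda_0$. By dominated convergence,
\begin{equation}
G^{ss}(n)-G^{ss}(n+1)=(1-\lambda_0)^2\sum_{j=0}^ng_j\,(n-j+1)\lambda_0^{n-j}\sim(1-\lambda_0)^2g(1/\lambda_0)\,n\lambda_0^n .
\end{equation}
These differences add up to $\Psi(J,1)^2=1$, so $G^{ss}(n)\to0$. Summing them from $n$ to infinity gives $G^{ss}(n)\sim(1-\lambda_0)g(1/\lambda_0)\,n\lambda_0^n$, which is Eq.~(\ref{DSasym}).

\end{document}
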